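\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\EH}{\mathit{EH}}
\newcommand{\dtensor}{\mathbin{\widetilde{\otimes}}}

\title{Tightness of infinite cyclic covers is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no algorithm decides whether the infinite cyclic cover of a closed tight contact three-manifold with first homology $\Z$ is tight. We construct contact handlebodies whose isotopies simulate a Turing machine, and we prove that their Heegaard Floer contact invariant vanishes exactly when they are overtwisted. The isomorphisms between the Floer homologies of three-manifolds then carry the result over to closed manifolds.
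\end{abstract}
\maketitle

\section{Introduction}

Let $(Y,\xi)$ be a closed, connected and cooriented contact three-manifold. If $\xi$ is overtwisted, then it is determined by its homotopy class as a plane field~\cite{el1}. So the first question about $\xi$ is whether it is tight. The most flexible tool for proving tightness is the contact invariant, which exists in Heegaard Floer homology~\cite{os}, in embedded contact homology and in monopole Floer homology. The isomorphisms of Colin-Ghiggini-Honda~\cite{cgh} and Taubes~\cite{ta} identify the three versions. Ramos~\cite{ra} showed that the first of these isomorphisms also preserves the absolute grading by homotopy classes of plane fields.

It is natural to ask whether these invariants, or any others, can recognize tightness effectively. Several results point in the positive direction. The contact invariant of an open book is computable~\cite{pl}. Honda's gluing theorem decides tightness on a handlebody~\cite{ho2}. Dynnikov and Prasolov decide the equivalence of Legendrian knots in the standard sphere~\cite{dp}. The undecidability theorems of Seidel~\cite{se} and McLean~\cite{mc} concern high dimensions, where every finitely presented group is available. Those of Cardona-Miranda-Peralta-Salas-Presas~\cite{cmpp} concern the trajectories of a particular Reeb flow and not the contact structure.

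Tightness can be lost in a covering space~\cite{go,ho1}, and the purpose of this paper is to show that it cannot be recognized even in the simplest infinite covers. Suppose that $H_1(Y;\Z)\cong\Z$. For $1\le n\le\infty$, we denote by $(Y_n,\xi_n)$ the connected $n$-fold cyclic cover of $(Y,\xi)$. These are all the abelian covers. An overtwisted disk in $Y_n$ lifts to $Y_\infty$, and an overtwisted disk in $Y_\infty$ embeds in $Y_n$ for all large $n$. So $\xi_\infty$ is tight if and only if $\xi_n$ is tight for every finite $n$. Our main theorem is the following.

\begin{theorem}\label{mainthm}
There is an algorithm which takes a Turing machine $T$ and produces an open book for a closed tight contact three-manifold $(Y,\xi)$ with $H_1(Y;\Z)\cong\Z$, such that $\xi_\infty$ is overtwisted if and only if $T$ halts on the blank tape.

Hence it is undecidable whether the infinite cyclic cover of such a manifold is tight, and whether a closed tight contact three-manifold has an overtwisted finite abelian cover.
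\end{theorem}

It follows that no list of criteria that can be verified in finite time, Floer-theoretic or otherwise, accounts for all tight infinite cyclic covers. Taking $T$ to be a machine that searches for a contradiction, we obtain a closed contact three-manifold whose infinite cyclic cover is tight if and only if ZFC is consistent. The proof also has a quantitative consequence.

\begin{corollary}\label{cor:degree}
Among closed tight contact three-manifolds with $H_1\cong\Z$ that have an overtwisted finite cyclic cover, the smallest degree of such a cover is not bounded by any computable function of the size of a supporting open book.
\end{corollary}

Here an open book is given by a page and a word in Dehn twists. We emphasize that Theorem~\ref{mainthm} says nothing about deciding the tightness of $Y$ itself, or of its universal cover.

The manifold $Y$ is obtained in three steps, as follows.
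\[
T\ \longmapsto\ \Phi_n\ \longmapsto\ (H_n,\zeta_n)\ \longmapsto\ (Y_n,\xi_n).
\]
Here $\Phi_n$ is a Boolean formula with a $\Z/n$ symmetry. Its solutions, changed one variable at a time, simulate $T$ on a circular tape. The handlebody $H_n$ is a union of tight balls, one for each variable and each clause, and a change of solution is realized by passing bypasses between neighboring balls. If $T$ halts, this process exhibits an overtwisted disk. If $T$ does not halt, we will show that the sutured contact invariant of $\zeta_n$ is nonzero. This is stronger than tightness, and it is what allows us to embed $H_n$ in a closed tight manifold by the work of Baldwin and Sivek~\cite{bs1,bs2}.

Several ideas are taken from elsewhere. Passing bypasses across disks is Honda's state traversal~\cite{ho2}. Dividing sets were described by trees in plane hypergraphs by K\'alm\'an and Mathews~\cite{km}. The rule by which our balls exchange bypasses is a form of the constraint logic of Hearn and Demaine~\cite{hd}. Machines are simulated in solution graphs of formulas in~\cite{gkmp}, and the use of reversible rewriting rules goes back to Post~\cite{po}.

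The rest of the paper is arranged as follows. In Section~\ref{sec:inv}, we recall what we need about bypasses and about the contact invariant in the sutured, bordered and closed settings. In Section~\ref{sec:main}, we construct the contact handlebody of a formula and we determine when its contact invariant vanishes. This is the heart of the argument. In Section~\ref{sec:closed}, we define $\Phi_n$, we close up the handlebodies equivariantly and we prove Theorem~\ref{mainthm}.

\section{The contact invariants}\label{sec:inv}

\subsection{Balls and bypasses}\label{sec:bypass}

We use convex surface theory as in~\cite{gi,ho1}. In particular, we keep track of dividing sets and not of characteristic foliations. The following lemma collects theorems of Eliashberg~\cite{el2}, Giroux~\cite{gi} and Honda~\cite[\S2]{ho2}.

\begin{lemma}\label{lem:ball}
Let $B$ be a three-ball with a nonempty dividing set on $\partial B$.
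\begin{enumerate}
\item[(a)] If the dividing set is connected, then $B$ has a unique tight contact structure with this convex boundary. Otherwise every such contact structure is overtwisted.
\item[(b)] If a bypass is attached to a tight ball and the new dividing set is connected, then the bypass is trivial and the new ball is tight.
\end{enumerate}
\end{lemma}

A {\em hexagon} is an oriented disk $D$ with six marked points on its boundary, where the six boundary arcs are labeled $+$ and $-$ alternately. A {\em state} of $D$ is one of the three ways of joining the marked points by three parallel chords. In each state, the positive region consists of a band joining two of the positive arcs and a half-disk at the third one.

Suppose that $D$ lies in the convex boundary of a contact manifold and that the dividing set meets $D$ in a state. Attaching a bypass along an arc that crosses each chord once replaces this state by another one. This defines a cyclic order on the three states. It depends only on the orientation of $D$, and it is reversed with the orientation.

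Two contact manifolds can be glued along hexagons in their boundaries, by an orientation-reversing diffeomorphism that exchanges the signs and matches the states. As usual, one first makes the boundaries of the hexagons Legendrian and introduces corners along them. There are three orientation-reversing, sign-exchanging identifications of two hexagons, and they induce the three bijections of states that reverse the cyclic order. Finally, a bypass attachment along $D$ adds a layer $D\times[0,1]$, and this layer is also a bypass attachment when it is seen from the other side.

\subsection{The invariant in sutured Floer homology}\label{sec:sutured}

Let $\F=\Z/2$. A compact contact three-manifold $(M,\zeta)$ with convex boundary and dividing set $\Gamma$ has an invariant $\EH(\zeta)\in\SFH(-M,-\Gamma)$, which vanishes if $\zeta$ is overtwisted~\cite{hkm1}. A bypass attachment induces a map on sutured Floer homology that preserves this invariant~\cite{hkm2}.

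Suppose that $M$ is a disjoint union of balls. If the dividing set on each ball is connected, then $\SFH(-M,-\Gamma)\cong\F$, and it is generated by the invariant of the tight contact structure. Otherwise $\SFH(-M,-\Gamma)=0$, see~\cite{ju,hkm1}.

\subsection{The invariant in bordered sutured Floer homology}\label{sec:bordered}

We now recall how to compute $\EH$ for a union of balls. Let $X$ and $X'$ be disjoint unions of balls, and let $H$ be obtained by gluing $X$ to $X'$ along hexagons $D_e$ indexed by a finite set $E$. We fix the dividing sets on $\partial X$ and $\partial X'$ outside of the hexagons. They determine a dividing set $\Gamma$ on $\partial H$.

For each $e$, we choose two states $0_e$ and $1_e$ such that a bypass attached to $X$ changes $0_e$ into $1_e$. So a bypass attached to $X'$ changes $1_e$ into $0_e$. For $s\subset E$, let $\Gamma_s$ and $\Gamma_s'$ be the dividing sets on $\partial X$ and $\partial X'$ in which $D_e$ is in the state $1_e$ if $e\in s$, and in the state $0_e$ otherwise.

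Let $\A$ be the incidence algebra of the lattice of subsets of $E$. It has an $\F$-basis $\{\rho_{s,t}\}_{s\subset t}$, and the nonzero products are $\rho_{s,t}\rho_{t,u}=\rho_{s,u}$. We write $\iota_s=\rho_{s,s}$ and we place $\A$ in degree zero. The following theorem is the special case that we need of Zarev's theory~\cite{z1,z2} and of its contact interpretation by Leigon-Salmoiraghi~\cite{ls} and Min-Varvarezos~\cite{mv}.

\begin{theorem}\label{thm:bordered}
There are a $\Z$-graded right $A_\infty$-module $M$ and a $\Z$-graded left $A_\infty$-module $M'$ over $\A$ with the following properties.
\begin{enumerate}
\item[(a)] $H_*(M\iota_s)\cong\SFH(-X,-\Gamma_s)$ and $H_*(\iota_sM')\cong\SFH(-X',-\Gamma'_s)$.
\item[(b)] For $e\notin s$, the element $\rho_{s,s\cup\{e\}}$ acts on $H_*(M)$ and on $H_*(M')$ by the maps induced by the bypass attachments along $D_e$.
\item[(c)] The homology of the derived tensor product $M\dtensor_\A M'$ is a direct summand of $\SFH(-H,-\Gamma)$. If the cycles $x\in M\iota_s$ and $x'\in\iota_sM'$ represent the invariants of contact structures $\zeta$ on $X$ and $\zeta'$ on $X'$, then $x\otimes x'$ represents $\EH(\zeta\cup\zeta')$.
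\end{enumerate}
\end{theorem}

We briefly explain how this fits into the general theory. A hexagon is parametrized by the arc diagram with three segments and two arcs, which we position so that the two elementary dividing sets with one occupied arc are $0_e$ and $1_e$. The one-strand summand of its algebra has two idempotents, one chord and no differential. The tensor product of these summands over $e\in E$ is $\A$. The modules $M$ and $M'$ are the corresponding summands of the type $A$ module of $-X$ and of the type $D$ module of $-X'$. The reduced grading group is a central extension of $H_1(\bigcup_e D_e)=0$ by $\Z$. There are no periodic domains, because $H_2(X,\bigcup_e D_e)=H_2(X',\bigcup_e D_e)=0$. So the modules are $\Z$-graded. After shifting the gradings of the summands $M\iota_s$ and $\iota_sM'$, all the chords have degree zero.

\subsection{The invariant of a contact closure}\label{sec:closure}

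Let $(Y,\xi)$ be a closed contact three-manifold and let $\eta\subset Y$ be a $1$-cycle. We denote by $\psi(\xi,\eta)$ the contact invariant in the monopole Floer homology of $-Y$, with the Novikov local coefficients determined by $\eta$. We will use two of its properties, see~\cite[\S2]{bs1}. It vanishes if $\xi$ is overtwisted. Moreover, if $\xi'$ is obtained from $\xi$ by Legendrian surgery on a link disjoint from $\eta$, then the cobordism map sends $\psi(\xi',\eta)$ to $\psi(\xi,\eta)$, up to a unit. So if $\psi(\xi,\eta)\neq0$, then every Legendrian surgery on $(Y,\xi)$ is tight.

We now recall the contact closures of Baldwin and Sivek~\cite[\S3]{bs1}. Let $(H,\zeta)$ be a connected contact manifold with convex boundary and dividing set $\Gamma$. One chooses the following data:
\begin{itemize}
\item a connected surface $F$ of positive genus, with $\partial F$ identified with $\Gamma$;
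\item a nonseparating curve $c\subset F$, and disjoint arcs from $c$ to $\partial F$ with at least one arc ending on each component of $\partial F$.
\end{itemize}
The frontier of a regular neighborhood of the union of $c$ and the arcs is a dividing set on $F$, and it determines an invariant contact structure on $F\times[-1,1]$. One glues $F\times[-1,1]$ to $H$ along a neighborhood of $\Gamma$ and rounds the corners. The result $P$ is called a {\em preclosure}. It has two convex boundary components $\partial_\pm P$ of the same genus. The dividing set on $\partial_\pm P$ bounds an annulus whose core is $c\times\{\pm1\}$.

A {\em contact closure} $(Z,\bar\zeta)$ is obtained by joining $\partial_+P$ to $\partial_-P$ with an invariant collar, using any orientation-reversing diffeomorphism that matches the two annuli. Its {\em genus} is the genus of $\partial_+P$. It contains a contact embedded copy of $(H,\zeta)$. We let $\eta\subset\partial_+P$ be a curve that meets the core of the annulus once.

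\begin{theorem}[\cite{bs1,bs2}]\label{thm:closure}
Suppose that $(H,\zeta)$ has a partial open book with page $S$, and let $(Z,\bar\zeta)$ be a contact closure of genus at least $\max\{2,g(S)+|\partial S|\}$. If $\EH(\zeta)\neq0$, then $\psi(\bar\zeta,\eta)\neq0$.
\end{theorem}

Indeed, in this range of genera $\psi(\bar\zeta,\eta)$ represents the contact invariant of $\zeta$ in sutured monopole homology, by~\cite[\S\S3--4]{bs1}. The main theorem of~\cite{bs2} identifies that invariant with $\EH(\zeta)$. This is where the isomorphisms of~\cite{cgh,ta} enter.

\section{The main construction}\label{sec:main}

In this section, we will associate a contact handlebody to a Boolean formula, and we will prove that its tightness and its contact invariant are both governed by the solution graph of the formula.

\subsection{The blocks}\label{sec:blocks}

A {\em block} is an oriented ball with disjoint hexagons in its boundary and a fixed dividing set outside of them. For each hexagon we single out two states, called {\em released} and {\em held}, such that a bypass attachment changes the first into the second. A choice of one of these two states for each hexagon is {\em valid} if the resulting dividing set on the sphere is connected.

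\begin{lemma}\label{lem:blocks}
There exist blocks of the following three kinds.
\begin{enumerate}
\item[(a)] For $k\ge2$, a {\em clause block} with $k$ hexagons. A choice is valid if and only if at least one hexagon is held.
\item[(b)] For $k,l\ge1$, a {\em variable block} with $k$ hexagons of a first type and $l$ hexagons of a second type. A choice is valid if and only if it does not release hexagons of both types.
\item[(c)] A {\em trap} with one hexagon. A choice is valid if and only if the hexagon is released.
\end{enumerate}
\end{lemma}

\begin{proof}
For (c), we draw three parallel chords in the disk complementary to the hexagon. One state of the hexagon gives three circles, and each of the other two gives one circle. We call the first of these held, and we call its predecessor in the cyclic order released.

For (a) and (b), we start from a finite set of vertices in $S^2$ and a collection of triangles, which have their corners at the vertices and are otherwise disjoint. We thicken each vertex to a disk, which will lie in the positive region. This truncates each triangle to a hexagon whose positive arcs lie on three of the disks. The remaining boundary arcs of the disks form the dividing set outside of the hexagons. A state of a hexagon now amounts to a choice of one side of its triangle, and the positive region is a regular neighborhood of the graph formed by all the vertices and the chosen sides. So the dividing set is connected if and only if this graph is a tree.

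We will write each triangle as $(p;u,v)$. The held state chooses the side $pu$, and then we say that $p$ points to $u$. The released state chooses the side $pv$, and then we say that $p$ points to $v$. In both diagrams below, the cyclic orders $(p,u,v)$ all induce the same orientation of $S^2$. So, after reflecting the diagram if necessary, a bypass attachment changes released into held in every hexagon. There is a root $o$, and every other vertex is the first entry of exactly one triangle. Therefore the graph is a tree if and only if the pointers form no cycle.

For (a), we take vertices $o,p_1,\dots,p_k$ and the triangles
\[
(p_i;o,p_{i+1}),\qquad i\in\Z/k,
\]
arranged as a wheel around $o$. The pointers form a cycle if and only if all hexagons are released.

For (b), we take vertices $o,p_1,\dots,p_k,q_1,\dots,q_l$ and we set $p_{k+1}=q_{l+1}=o$. The triangles of the two types are
\[
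(p_i;p_{i+1},q_1),\quad 1\le i\le k,\qquad\text{and}\qquad (q_j;q_{j+1},p_1),\quad 1\le j\le l.
\]
Those of the first type form a fan in the polygon $p_1,\dots,p_k,o,q_1$. Those of the second type form a fan in the polygon $q_1,\dots,q_l,o,p_1$. The two polygons pass through $p_1,o,q_1$ in opposite cyclic orders. So we can place them, with the same orientation, in the two hemispheres bounded by a circle through these three points.

If some hexagon of the first type is released, then the pointers lead from $p_1$ to $q_1$. Otherwise they lead from $p_1$ to $o$. The symmetric statement holds for $q_1$. Every cycle of pointers passes through $p_1$ or $q_1$, since a pointer to any other vertex increases the index. Hence there is a cycle if and only if hexagons of both types are released.
\end{proof}

\subsection{The handlebody of a formula}\label{sec:handlebody}

By a {\em formula} we mean a finite family $\Phi$ of clauses in Boolean variables, together with a satisfying assignment $\sigma_0$ and a set of variables called {\em alarms}. We will always assume that:
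\begin{itemize}
\item each clause has at least two literals, and contains no variable twice;
\item each variable occurs both positively and negatively;
\item the incidence graph of variables and clauses is connected.
\end{itemize}
Two satisfying assignments, or {\em solutions}, are {\em adjacent} if they differ in exactly one variable. We say that $\Phi$ is {\em safe} if every alarm is false in every solution that can be joined to $\sigma_0$ by a sequence of adjacent solutions.

Let $G$ be the incidence graph with one additional vertex for each alarm, called its trap. We join each trap to its alarm by an edge, which we regard as a positive occurrence of that variable. Let $E$ be the set of edges of $G$.

We place a block from Lemma~\ref{lem:blocks} at each vertex of $G$, with one hexagon for each incident edge. In a variable block, the two types of hexagons correspond to the positive and the negative occurrences. For each edge, we glue the two corresponding hexagons so that the held state of each one is identified with the released state of the other. This is possible by \S\ref{sec:bypass}, since such a bijection reverses the cyclic order. We obtain a handlebody $H$. Each edge of $G$ can be thought of as a token which is held by exactly one of its two endpoints.

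We record the position of the tokens by the set $s\subset E$ of edges that are held by a clause or a trap. We call $s$ a {\em configuration} if it is valid in every block, i.e., if the following conditions hold.
\begin{enumerate}
\item[(C)] Every clause has an edge in $s$.
\item[(T)] No trap has its edge in $s$.
\item[(V)] No variable has both a positive and a negative occurrence in $s$.
\end{enumerate}
For a configuration $s$, we give each block its tight contact structure and we let $\zeta_s$ be the contact structure on $H$ obtained by gluing.

Two configurations are {\em adjacent} if they differ by one edge. A configuration $s$ is {\em exposed} if $s\cup\{e\}$ satisfies (V) for the edge $e$ of some trap. A solution $\sigma$ determines a configuration $s(\sigma)$, which consists of all the occurrences in clauses of the literals that are true in $\sigma$. We let $s_0=s(\sigma_0)$ and $\zeta=\zeta_{s_0}$, and we call $(H,\zeta)$ a {\em handlebody of $\Phi$}.

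\begin{lemma}\label{lem:safe}
The formula $\Phi$ is safe if and only if no exposed configuration can be joined to $s_0$ by a sequence of adjacent configurations.
\end{lemma}

\begin{proof}
Let $\sigma$ and $\sigma'$ be adjacent solutions. No clause contains a variable twice, so every clause has a literal that is true in both of them. Hence $s(\sigma)\cap s(\sigma')$ is a configuration. By adding edges one at a time, we can join it to $s(\sigma)$ and to $s(\sigma')$. Moreover, if an alarm is true in $\sigma$, then $s(\sigma)$ is exposed. This proves one implication.

For the other one, let $Q(s)$ be the set of assignments in which all the literals in a configuration $s$ are true. It is a nonempty subcube by (V), and it consists of solutions by (C). If $s\subset t$ are configurations, then $Q(t)\subset Q(s)$. So if $s$ can be joined to $s_0$, then every element of $Q(s)$ can be joined to $\sigma_0$. If $s$ is exposed, then some alarm has no negative occurrence in $s$, and so it is true in some element of $Q(s)$.
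\end{proof}

\subsection{The contact invariant detects tightness}\label{sec:detects}

The next proposition is the main step towards Theorem~\ref{mainthm}.

\begin{proposition}\label{prop:main}
Let $(H,\zeta)$ be a handlebody of a formula $\Phi$. If $\Phi$ is safe, then $\EH(\zeta)\neq0$. If $\Phi$ is not safe, then $\zeta$ is overtwisted.
\end{proposition}

We first describe the effect of moving one token.

\begin{lemma}\label{lem:move}
If $s$ and $t$ are adjacent configurations, then $\zeta_s$ and $\zeta_t$ are contactomorphic. If $s$ is exposed, then $\zeta_s$ is overtwisted.
\end{lemma}

\begin{proof}
In both cases we can assume that we are given an edge $e\notin s$ such that $t=s\cup\{e\}$ satisfies (V). Let $B$ be the variable block and let $B'$ be the other block at $e$, both with their tight contact structures for $s$. So $B$ holds $e$. Let $B_0$ be the variable block with its tight contact structure for $t$, and let $\Lambda$ be the bypass layer that changes its hexagon at $e$ from released to held. The dividing set of $B_0\cup\Lambda$ is that of $B$. So it follows from Lemma~\ref{lem:ball} that $B\cong B_0\cup\Lambda$.

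We now regroup $B\cup B'$ as $B_0\cup(\Lambda\cup B')$. The ball $\Lambda\cup B'$ is obtained from $B'$ by attaching a bypass, and its dividing set is the one determined by $t$. If $t$ is a configuration, then this ball is tight by Lemma~\ref{lem:ball}(b), and the new decomposition is the one that defines $\zeta_t$. If $B'$ is a trap, then this ball is overtwisted by Lemma~\ref{lem:ball}(a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
If $\Phi$ is not safe, then $\zeta$ is overtwisted by Lemmas~\ref{lem:safe} and~\ref{lem:move}.

Now assume that $\Phi$ is safe. Let $X$ be the union of the clause blocks and the traps, and let $X'$ be the union of the variable blocks. We let $1_e$ be the state in which $e$ is held by $X$, and we let $0_e$ be the state in which it is held by $X'$. We are in the situation of \S\ref{sec:bordered}. Let $M$ and $M'$ be the modules of Theorem~\ref{thm:bordered} and let $N$ and $N'$ be their homologies.

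It follows from \S\ref{sec:sutured} and Theorem~\ref{thm:bordered}(a) that $N$ has a basis $\{x_s\}$ indexed by the subsets $s$ that satisfy (C) and (T). Similarly, $N'$ has a basis $\{x'_s\}$ indexed by the subsets that satisfy (V). Each basis element is the invariant of a tight contact structure. Let $e\notin s$ and $t=s\cup\{e\}$. By Theorem~\ref{thm:bordered}(b) and Lemma~\ref{lem:ball}(b), we have
\begin{equation}\label{eq:action}
x_s\cdot\rho_{s,t}=\begin{cases}x_t&\text{if $e$ is the edge of a clause,}\\ 0&\text{if $e$ is the edge of a trap,}\end{cases}
\qquad\qquad \rho_{s,t}\cdot x_t'=x_s',
\end{equation}
whenever $x_s$, respectively $x'_t$, is defined.

We claim that $M$ and $M'$ are quasi-isomorphic to the ordinary modules $N$ and $N'$. Let $E_0\subset E$ be the set of all edges of clauses. By \eqref{eq:action}, we have $x_s\cdot\rho_{s,E_0}=x_{E_0}$ and $\rho_{\emptyset,t}\cdot x'_t=x'_\emptyset$ for all the basis elements. Since $\A$ lies in degree zero, each of $N$ and $N'$ is concentrated in a single degree. The operation $m_k$ of a minimal model has degree $k-2$. So it vanishes for $k\neq2$, which proves the claim.

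The quasi-isomorphisms can be chosen to induce the identity on homology. By composing them with the projection of the bar complex onto the ordinary tensor product, we obtain a map
\[
H_*(M\dtensor_\A M')\cong H_*(N\dtensor_\A N')\longrightarrow N\otimes_\A N'.
\]
By Theorem~\ref{thm:bordered}(c), this map sends $\EH(\zeta)$ to $x_{s_0}\otimes x'_{s_0}$. So it is enough to show that this element is nonzero.

The algebra $\A$ is generated by the idempotents and the elements $\rho_{s,t}$ with $t=s\cup\{e\}$. So $N\otimes_\A N'$ is generated by the elements $[s]=x_s\otimes x_s'$, where $s$ is a configuration. A complete set of relations is
\begin{equation}\label{eq:relation}
(x_s\cdot\rho_{s,t})\otimes x'_t=x_s\otimes(\rho_{s,t}\cdot x'_t),
\end{equation}
where $s$ satisfies (C) and (T), and $t=s\cup\{e\}$ satisfies (V). In this situation $s$ is a configuration. If $e$ is the edge of a clause, then $t$ is an adjacent configuration and \eqref{eq:relation} reads $[t]=[s]$. If $e$ is the edge of a trap, then $s$ is exposed and \eqref{eq:relation} reads $[s]=0$.

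Now let $f([s])=1$ if $s$ can be joined to $s_0$, and let $f([s])=0$ otherwise. By Lemma~\ref{lem:safe}, the function $f$ respects both kinds of relations. So it defines a linear map $N\otimes_\A N'\to\F$ with $f([s_0])=1$. Therefore $\EH(\zeta)\ne0$.
\end{proof}

\section{Turing machines and cyclic covers}\label{sec:closed}

In this section, we will define the formulas $\Phi_n$ and embed their handlebodies in the cyclic covers of one closed manifold. This will complete the proof of Theorem~\ref{mainthm}.

\subsection{The rewriting system}\label{sec:rewriting}

Let $T$ be a deterministic Turing machine with a two-sided tape, blank symbol $0$, initial state $q_0$ and halting state $q_1$. A {\em snapshot} consists of a state, a head position and a tape with finitely many nonblank cells, up to translation. Its {\em size} is the length of the shortest interval that contains the head and the nonblank cells. Without changing whether $T$ halts on the blank tape, we can assume that it begins by writing four nonblank symbols, and that it scans a blank cell if it halts.

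We consider the alphabet consisting of the tape symbols, the pairs $(q,a)$ of a state and a tape symbol, and three more letters $\square$, $\langle$ and $\rangle$. Let $h=(q_1,0)$. We rewrite cyclic words by the following rules, each of which may be used in both directions:
\[
\square\,\square\,\square\leftrightarrow\langle\,(q_0,0)\,\rangle,\qquad
\square\,\langle\;\leftrightarrow\;\langle\,0,\qquad
\rangle\,\square\leftrightarrow0\,\rangle,
\]
\[
(q,a)\,b\leftrightarrow a'\,(q',b),\qquad b\,(q,a)\leftrightarrow(q',b)\,a'.
\]
In the second line, $b$ is any tape symbol. We include the first of these two rules if $T$, in the state $q$ and reading $a$, writes $a'$, enters the state $q'$ and moves to the right. We include the second one if it moves to the left.

\begin{lemma}\label{lem:words}
If $T$ halts, then for all large $N$ the cyclic word $\square^N$ can be rewritten into a word that contains $h$. Conversely, if this is possible for some $N\ge3$, then $T$ halts and all the snapshots in its run have size at most $N-2$.
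\end{lemma}

\begin{proof}
If $T$ halts, we create the subword $\langle\,(q_0,0)\,\rangle$, we insert enough blanks on both sides of the head, and we follow the run.

For the converse, consider the undirected graph whose vertices are the snapshots and whose edges are the steps of $T$. By inspecting the rules in both directions, we see that every word obtained from $\square^N$ is a concatenation of letters $\square$ and of segments $\langle\,u\,(q,a)\,v\,\rangle$, where $u$ and $v$ are words in the tape symbols. Each segment represents the initial snapshot when it is created. Afterwards, its snapshot moves along the edges of the graph, and always has size at most $N-2$.

So if $h$ appears, then there is a path through such snapshots from the initial snapshot to a halting one. Every snapshot has at most one successor, and a halting snapshot has none. Hence the component of the halting snapshot is a tree in which all the steps are directed towards that snapshot. So the run of $T$ is the unique simple path to it, and every other path between the same endpoints visits all the snapshots of the run.
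\end{proof}

\subsection{The formulas $\Phi_n$}\label{sec:formula}

Let $n\ge1$ and $N=5n$. A {\em window} is a rule $u\leftrightarrow v$ together with an interval in $\Z/N$ of the same length as $u$ and $v$. We take a variable $x_{i,a}$ for each $i\in\Z/N$ and each letter $a$, and a variable $y_w$ for each window $w$. We say that $a$ is {\em present} at $i$ if $x_{i,a}$ is true, and that $w$ is {\em active} if $y_w$ is true. We impose the following conditions.
\begin{enumerate}
\item Two distinct active windows have disjoint intervals.
\item At least one letter is present at each position.
\item At most one letter is present at a position which lies in no active window.
\item In an active window $u\leftrightarrow v$, a letter can be present at a position only if it is the letter of $u$ or of $v$ at that position. Moreover, all the letters of $u$ are present at their positions, or all the letters of $v$ are.
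\end{enumerate}
We write these conditions as clauses, invariantly under translation and in the same way for every $n$. We locate the variable of a window at the first position of its interval. Then each clause has at least two literals, and involves distinct variables located within three consecutive positions.

Let $C_i=\bigvee_a x_{i,a}$ be the clause that expresses (2) at $i$. For each variable $z$ located at $i$, we add the clauses $z\vee C_{i+1}$ and $\neg z\vee C_{i+1}$. They do not change the set of solutions, and they ensure the remaining assumptions of \S\ref{sec:handlebody}. Each cyclic word of length $N$ determines a solution with no active windows, and we let $\sigma_0$ be the solution of $\square^N$. The alarms are the variables $x_{i,h}$. This defines $\Phi_n$.

\begin{lemma}\label{lem:formula}
The formula $\Phi_n$ is safe if and only if $\square^{5n}$ cannot be rewritten into a word that contains $h$.
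\end{lemma}

\begin{proof}
An application of a rule, replacing $u$ by $v$, is realized by a sequence of adjacent solutions as follows. We activate the window, we add the letters of $v$, we remove the letters of $u$ that differ from them, and we deactivate the window. This proves one implication.

For the other one, we define a {\em reading} of a solution to be a word which spells either side of the rule in each active window, and which has the unique present letter at every other position. Any two readings of a solution can be rewritten into each other. We claim that adjacent solutions have a common reading. If they differ in $x_{i,a}$, then $i$ lies in an active window by (2) and (3), so they have the same readings. If they differ in $y_w$, consider the one in which $w$ is inactive. By (1), no active window meets the interval of $w$. So by (3) and (4), the letters present there spell one side of the rule of $w$. This proves the claim.

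Hence every reading of a solution that can be joined to $\sigma_0$ is obtained by rewriting $\square^{5n}$. If an alarm is true in such a solution, then it follows from (4) that one of its readings contains $h$.
\end{proof}

Let $G_n$ be the graph associated to $\Phi_n$ in \S\ref{sec:handlebody}. Reducing the positions modulo $5$ gives a connected cyclic covering $G_n\to G_1$. These coverings all come from one homomorphism $\pi_1(G_1)\to\Z$, namely that of the covering with positions in $\Z$. We fix a handlebody $(H,\zeta)$ of $\Phi_1$ and we let $\theta\in H^1(H;\Z)$ be the corresponding class. Then the $n$-fold cover $(H_n,\zeta_n)$ determined by $\theta$ is a handlebody of $\Phi_n$.

\subsection{The closed manifold}\label{sec:Y}

We will now close up all the handlebodies $H_n$ at once.

\begin{proposition}\label{prop:closed}
Let $(H,\zeta)$ be a contact handlebody with convex boundary, let $\theta\in H^1(H;\Z)$ be a primitive class and let $(H_n,\zeta_n)$ be the associated cyclic covers. Then there is a closed contact manifold $(Y,\xi)$ with $H_1(Y;\Z)\cong\Z$ such that, for every finite $n$,
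\begin{enumerate}
\item[(a)] $(H_n,\zeta_n)$ embeds in $(Y_n,\xi_n)$;
\item[(b)] if $\EH(\zeta_n)\neq0$, then $\xi_n$ is tight.
\end{enumerate}
\end{proposition}

\begin{proof}
We fix a partial open book for $(H,\zeta)$ with page $S$. Since $\pi_1(S)$ surjects onto $\pi_1(H)$, we have $\chi(S)\le0$. The partial open book lifts to one for $(H_n,\zeta_n)$, whose page $S_n$ is a connected $n$-fold cover of $S$.

We first construct a contact closure over which $\theta$ extends. We choose $F$, $c$ and the arcs as in \S\ref{sec:closure}, so that the boundary components of the preclosure $P$ have genus $g\ge2-\chi(S)$. The oriented dividing set of $H$ bounds the positive region, so the values of $\theta$ on its components add up to zero. Since $c$ is nonseparating, we can extend $\theta$ over $F\times[-1,1]$, and hence over $P$, so that $\theta(c)=1$.

On a closed oriented surface, the mapping classes that preserve an oriented nonseparating curve $c$ realize the whole stabilizer of $[c]$ in the integral symplectic group. This stabilizer acts transitively on the cohomology classes that take the value $1$ on $c$. So there is an orientation-reversing diffeomorphism $\partial_+P\to\partial_-P$ which matches the two annuli and the two restrictions of $\theta$. Let $(Z,\bar\zeta)$ be the resulting contact closure. By the Mayer-Vietoris sequence, $\theta$ extends over $Z$. Let $(Z_n,\bar\zeta_n)$ be the associated $n$-fold cover.

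We claim that $(Z_n,\bar\zeta_n)$ is a contact closure of $(H_n,\zeta_n)$. Since $\theta(c)=1$, the preimages of $c$, of $F$ and of $\partial_\pm P$ are all connected. The preimage of $c$ is nonseparating, because it has nonzero intersection number with the preimage of a curve dual to $c$. The arcs lift to arcs that reach every boundary component of the preimage of $F$. So all the data in \S\ref{sec:closure} lift to data of the same kind, which proves the claim. The genus of this closure is
\[
1+n(g-1)\ \ge\ 2-n\chi(S)\ =\ 2g(S_n)+|\partial S_n|\ \ge\ \max\{2,\,g(S_n)+|\partial S_n|\}.
\]
It follows from Theorem~\ref{thm:closure} and the beginning of \S\ref{sec:closure} that if $\EH(\zeta_n)\neq0$, then every Legendrian surgery on $(Z_n,\bar\zeta_n)$ is tight.

It remains to make the first homology equal to $\Z$. The oriented bordism group $\Omega_3(S^1)$ vanishes. So there is a connected cobordism from $Z$ to $S^1\times S^2$ carrying a class that restricts to $\theta$ and to a generator of $H^1(S^1\times S^2;\Z)$. This class is primitive at both ends. So we can trade each $1$-handle for a $2$-handle by surgery on a circle on which the class vanishes, and we can do the same for the $3$-handles from the other end. We obtain a framed link $L\subset Z$ such that $\theta$ vanishes on each component of $L$, and such that surgery on $L$ has first homology $\Z$.

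Since $H$ is a neighborhood of a graph, we can move $L$ off $H$ and then make it Legendrian. A connected sum with a Legendrian positive torus knot in a small Darboux ball increases the contact framing of a component by as much as we wish, and it does not affect the homology of the surgered manifold. A stabilization decreases the contact framing by one. So we can assume that the given framing is one less than the contact framing. Let $(Y,\xi)$ be the result of Legendrian surgery on $L$.

The class $\theta$ vanishes on the boundary of a neighborhood of $L$, so it induces a generator of $H^1(Y;\Z)$. Therefore $(Y_n,\xi_n)$ is obtained from $(Z_n,\bar\zeta_n)$ by Legendrian surgery on the preimage of $L$, which is disjoint from $H_n$. This proves (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
We apply Proposition~\ref{prop:closed} to the handlebody and the class defined at the end of \S\ref{sec:formula}. By Propositions~\ref{prop:main} and~\ref{prop:closed} and Lemma~\ref{lem:formula}, for every finite $n$,
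\begin{equation}\label{eq:final}
\xi_n\text{ is overtwisted}\iff\square^{5n}\text{ can be rewritten into a word that contains }h.
\end{equation}
The run of $T$ has a snapshot of size at least four. So it follows from Lemma~\ref{lem:words} that $\xi=\xi_1$ is tight. By the same lemma, some $\xi_n$ is overtwisted if and only if $T$ halts. As we observed in the introduction, this happens if and only if $\xi_\infty$ is overtwisted.

Finally, the construction is effective. The formula and the blocks are written down directly from $T$. The closure is glued from tight balls and invariant neighborhoods of surfaces, which are specified by their dividing sets. The gluing map and the link $L$ only have to satisfy homological conditions, so they can be found by enumeration. These data give a contact handle decomposition of $(Y,\xi)$, and hence an open book, see~\cite{hkm1}. Since the halting problem on the blank tape is undecidable, the theorem follows.
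\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Suppose that there were such a function. Given $T$, we could then compute a number $n_0$ such that, if $T$ halts, then $\xi_n$ is overtwisted for some $n\le n_0$. By \eqref{eq:final} and Lemma~\ref{lem:words}, all the snapshots in a halting run would have size less than $5n_0$. There are only finitely many such snapshots. So we could decide whether $T$ halts, which is a contradiction.
\end{proof}

\end{document}
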